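\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Random graph growth with general weight function:\\ a sharp condition for the degree distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the theorems of Rudas \cite{Rudas} and of Rudas, T\'oth and Valk\'o \cite{RTV} on preferential attachment with a general weight function $w$. Each new node may bring any fixed number $m$ of edges, and no monotonicity or regularity of $w$ is assumed. Suppose that the Malthusian equation has a root, and let $c_k$ be the predicted proportion of nodes of degree at least $k$. We prove almost sure convergence to $c_k$ under an explicit tail condition. It holds in the whole range of \cite{RTV}, and also whenever $\sum_{j>k}c_j=O(\log\log k/\log k)$. This rate is optimal: if it is relaxed by any factor tending to infinity, the proportion of leaves need not converge even in probability. If $\sum c_k\log k<\infty$, then in the graph with $n$ nodes the number of nodes of degree at least $k$ is asymptotic to $nc_k$, uniformly in the whole range $nc_k\to\infty$.
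\end{abstract}

\section{Introduction}

In the model of Barab\'asi and Albert \cite{BA}, nodes arrive one at a time and send $m$ edges each to older nodes, which attract edges in proportion to their degrees. Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST} and, for trees, M\'ori \cite{Mori} proved that the proportion of nodes of degree $k$ has a limit of order $k^{-3}$. The result of \cite{BRST} holds for $k\le n^{1/15}$, where $n$ is the size of the graph. For $m=1$, Brightwell and Luczak \cite{BL} came within logarithmic factors of the largest possible range.

When a node of degree $k$ has a general weight $w(k)$, the limit was predicted by Krapivsky and Redner \cite{KR}. Rudas \cite{Rudas} proved convergence in probability for $m=1$ and $w(k)\sim k^\alpha$, $0<\alpha\le1$, under some further conditions. That paper suggests that its conditions are stronger than necessary. It also points out that the usual passage from $m=1$ to $m>1$, by merging nodes, is not available for general weights. Rudas, T\'oth and Valk\'o \cite{RTV} obtained almost sure convergence for $m=1$ from Nerman's theory of branching processes \cite{Nerman}. They assume that the Malthusian parameter lies in the interior of the domain of a certain Laplace transform, and leave open how far this is necessary. Nerman's theorems also reach some boundary cases, provided the mean age at childbearing is finite. Other approaches to sublinear weights, with one edge per step, are given in \cite{CSV,BBC}.

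We go beyond these results in three ways. First, we treat every $m\ge1$. Second, we find the optimal tail bound under which the existence of the Malthusian parameter forces convergence. The threshold lies strictly beyond finite mean age, and we construct nondecreasing counterexamples arbitrarily close to it. Third, we let $k$ grow with $n$, with no logarithmic loss in the range for the number of nodes of degree at least $k$. To our knowledge the second and third points are new even for trees.

Our tail condition is optimal among tail bounds, but we do not claim that it is necessary for each individual $w$. We do not treat weights without a Malthusian parameter, for which see \cite{OS,Iyer}.

We build the graph from independent birth processes started at successive times, as is done in \cite{AGS} for linear weights and in \cite{BB} for the study of hubs. For $m>1$ this is not a branching process, and for nonlinear $w$ it differs from the collapsed branching processes of \cite{GH}. Instead of branching we use monotonicity, comparing the size of the graph with deterministic curves.

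\section{Model}

Fix an integer $m\ge1$ and a function $w:\N\to(0,\infty)$, where $\N=\{0,1,\dots\}$. For $\lambda>0$ put
\[
c_k(w,\lambda):=\prod_{j=0}^{k-1}\frac{w(j)}{\lambda+w(j)},\qquad
\hat\varrho(\lambda)=\hat\varrho(w,\lambda):=\sum_{k\ge1}c_k(w,\lambda).
\]
We assume throughout that the Malthusian equation
\begin{equation}\label{eq:root}
\hat\varrho(\lambda^*)=m
\end{equation}
has a root $\lambda^*>0$, which is then unique. We write
\[
c_k:=c_k(w,\lambda^*),\qquad p_k:=c_k-c_{k+1},\qquad
a_k:=\sum_{j=0}^{k-1}\frac{\lambda^*}{\lambda^*+w(j)}.
\]
Note that $c_k\le e^{-a_k}$ and $kc_k\le m$. Also $a_k\to\infty$, because $c_k\to0$.

\subsection{Discrete time model}

The graph $G_1$ consists of node $1$ alone. To obtain $G_{n+1}$, node $n+1$ sends $m$ edges, one after another, to the nodes $1,\dots,n$. The \emph{degree} of a node is the number of edges it has received so far, and is updated after every edge. Each edge chooses its endpoint with probability proportional to $w(\text{degree})$. For $m=1$ this is the tree of \cite{Rudas}. Let
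\[
D_k(n):=\#\{\text{nodes of $G_n$ with degree at least }k\}.
\]

\subsection{Continuous time model}

Let $\tau_0=0$, and let the increments $\tau_{k+1}-\tau_k$ be independent and exponential with rates $w(k)$. Since $\E e^{-\lambda^*\tau_k}=c_k\to0$, we have $\tau_k\to\infty$ almost surely. Each node $v\ge1$ gets an independent copy $(\tau^v_k)_k$ of this sequence. It is born at a time $\sigma_v$ and \emph{rings} at the times $\sigma_v+\tau_k^v$, $k\ge1$. We call $k$ the \emph{rank} of the ring. The birth times are defined recursively: $\sigma_1=0$, and $\sigma_{n+1}$ is the time of the $mn$-th ring of the nodes $1,\dots,n$.

There are exactly $m$ rings in $(\sigma_n,\sigma_{n+1}]$, and we join node $n+1$ to their owners. By the memoryless property this produces the sequence $(G_n)$. Put
\[
N_k(t):=\#\{v:\sigma_v+\tau_k^v\le t\},\qquad Z(t):=N_0(t).
\]
We will see that $\sigma_n\to\infty$. We have $Z(\sigma_n)=n$, $N_k(\sigma_n)=D_k(n)$, and
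\begin{equation}\label{eq:edges}
m(Z(t)-1)\le\sum_{k\ge1}N_k(t)\le mZ(t).
\end{equation}
Let $\F_v$ be generated by the sequences $\tau^1,\dots,\tau^v$. Then $\sigma_v$ is $\F_{v-1}$-measurable, so it is independent of $\tau^v$.

\section{Results and sketch of proof}

\begin{thm}\label{thm:lln}
Suppose that
\begin{equation}\label{eq:A}
\sum_{j\ge k}c_j=O\Bigl(\frac{\log a_k}{a_k}\Bigr)\qquad\text{as }k\to\infty.
\end{equation}
Then almost surely $N_k(t)/N_0(t)\to c_k$ for every $k$, and
\[
\sum_{k\ge0}\Bigl|\frac{D_k(n)}{n}-c_k\Bigr|\to0\qquad\text{as }n\to\infty.
\]
\end{thm}

Condition \eqref{eq:A} holds if $\sum c_ka_k=-\lambda^*\hat\varrho'(\lambda^*+)$ is finite. In particular it holds if $\hat\varrho(\lambda)<\infty$ for some $\lambda<\lambda^*$, which for $m=1$ is the assumption of \cite{RTV}. Moreover $c_k\le e^{-a_k}$ gives
\begin{equation}\label{eq:tails}
\sum_{j\ge k}c_j\le e^{-a_k/2}+\sum_{j>\exp(a_k/2)}c_j,
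\end{equation}
so \eqref{eq:A} also follows from
\begin{equation}\label{eq:B}
\sum_{j>k}c_j=O\Bigl(\frac{\log\log k}{\log k}\Bigr).
\end{equation}
Any strictly decreasing sequence with $c_0=1$ and $\sum_{k\ge1}c_k=m$ occurs in the model: take $w(k)=c_{k+1}/(c_k-c_{k+1})$. For instance, if $c_k$ is proportional to $1/(k\log^2k)$ for large $k$, then \eqref{eq:B} holds although $\sum c_ka_k=\infty$.

Neither of the rates \eqref{eq:A} and \eqref{eq:B} can be improved.

\begin{thm}\label{thm:sharp}
Let $m\ge1$, and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a nondecreasing $w$ for which \eqref{eq:root} has a root and
\[
\sum_{j\ge k}c_j=O\Bigl(\omega(a_k)\frac{\log a_k}{a_k}\Bigr),\qquad
\sum_{j>k}c_j=O\Bigl(\omega(k)\frac{\log\log k}{\log k}\Bigr),
\]
but $D_1(n)/n$ tends in probability to $c_1>0$ along one deterministic subsequence and to $0$ along another.
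\end{thm}

Under a slightly stronger condition the degree may grow with the graph.

\begin{thm}\label{thm:unif}
Suppose that $\sum_{k\ge1}c_k\log k<\infty$, and let $h_n\to\infty$.
\begin{enumerate}
\item[(a)] We have
\[
\sup_{k:\,nc_k\ge h_n}\Bigl|\frac{D_k(n)}{nc_k}-1\Bigr|\to0
\]
in probability. The convergence is almost sure if $h_n/\log\log n\to\infty$.
\item[(b)] If $h_n/\log n\to\infty$, then almost surely
\[
\sup_{k:\,np_k\ge h_n}\Bigl|\frac{D_k(n)-D_{k+1}(n)}{np_k}-1\Bigr|\to0.
\]
\end{enumerate}
Conversely, if $\sum c_k\log k=\infty$ and $\sum w(k)^{-2}<\infty$, then the convergence in probability in (a) fails for some $h_n\to\infty$.
\end{thm}

Since $D_k(n)$ is an integer, the requirement $h_n\to\infty$ cannot be dropped. Part (a) parallels Wellner's ratio theorems for independent samples \cite{Wellner}. For $w(k)=k+m$ we get $\lambda^*=2$ and $c_k=\frac{m(m+1)}{(k+m)(k+m+1)}$, the limit found in \cite{BRST}. In this case (a) covers all $k=o(\sqrt n)$, and (b) covers all $k=o((n/\log n)^{1/3})$.

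\subsection{Sketch of proof}

For fixed $k$, the count $N_k(t)$ is close to an average of earlier values of $Z$. If nodes of large degree hold only a small share of the edges, then \eqref{eq:edges} becomes a convolution equation in the limit, and this identifies the limit of $N_k/Z$. A similar mechanism is classical for ratios of renewal sequences \cite{dBE}.

The main task is therefore to show that no node can outrun the graph. While a node lives, the graph grows a little more slowly than $e^{\lambda^*t}$, because rings of very high rank are still too rare to contribute. In the first step we show that under \eqref{eq:A} this costs only a small power of the age of the node, times a factor that depends on its own rings. In the second step we deduce that the degrees are uniformly integrable. In the third we pass to the limit. Theorem~\ref{thm:sharp} is proved last, as it uses Theorem~\ref{thm:unif}.

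\section{Preliminary steps}

Dividing $w$ by $\lambda^*$ changes neither the law of $(G_n)$ nor $c_k$ and $a_k$. So, until Section~\ref{sec:sharp}, we assume $\lambda^*=1$, and we put
\[
\ell(t):=e^{-t}Z(t).
\]
This is $0$ for $t<0$. We write $C$ for deterministic constants and $\Xi$ for almost surely finite random ones. Both may differ between occurrences.

\subsection{The tilted ring times}

Let $\zeta_0=0$, and let the increments $\zeta_{k+1}-\zeta_k$ be independent and exponential with rates $1+w(k)$. Let $J$ be an independent index that equals $k\ge1$ with probability $c_k/m$, and put $\zeta:=\zeta_J$, $a:=a_J$. The symbols $\tP$ and $\tE$ refer to these auxiliary variables only, with the graph process held fixed. Comparing densities gives, for measurable $F\ge0$,
\begin{equation}\label{eq:tilt}
\E\bigl(e^{-\tau_k}F(\tau_1,\dots,\tau_k)\bigr)=c_k\,\tE F(\zeta_1,\dots,\zeta_k).
\end{equation}
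We have $\tE\zeta_k=a_k$ and $\tE e^{\zeta_k}=1/c_k$. Since $(1-q/2)^{-1}\le e^q$ for $0\le q\le1$, the sequence $\exp(\zeta_k/2-a_k)$ is a supermartingale. Hence
\begin{equation}\label{eq:max}
\tP\Bigl(\sup_{k\ge0}(\zeta_k-2a_k)>x\Bigr)\le e^{-x/2}.
\end{equation}
We will often use the constant $\gamma:=\tE(\zeta;\,\zeta\le1,\,J=1)\in(0,1)$.

Let $\eps>0$ and $S_n:=\E\sum_{v\le n}e^{-(1+\eps)\sigma_v}$. For $v\ge2$, the term $e^{-(1+\eps)\sigma_v}$ is at most the average of $e^{-(1+\eps)r}$ over the $m$ rings $r\in(\sigma_{v-1},\sigma_v]$, which belong to older nodes. As $\sigma_v$ and $\tau^v$ are independent, $S_n\le1+S_n\hat\varrho(1+\eps)/m$. By \eqref{eq:tilt}, $\hat\varrho(1+\eps)/m=\tE e^{-\eps\zeta}$. Therefore
\begin{equation}\label{eq:laplace}
(1+\eps)\,\E\int_0^\infty e^{-\eps t}\ell(t)\,\dd t=\E\sum_{v\ge1}e^{-(1+\eps)\sigma_v}\le\frac1{\tE(1-e^{-\eps\zeta})}.
\end{equation}
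In particular, almost surely $\sigma_n\to\infty$ and $Z(t)\le\Xi e^{3t/2}$ for all $t$.

\subsection{Concentration of $N_k(t)$}

Let $F_k$ be the distribution function of $\tau_k$, and define
\begin{equation}\label{eq:Ak}
A_k(t):=\sum_vF_k(t-\sigma_v)=\int Z(t-y)\,\dd F_k(y)=c_ke^t\,\tE\ell(t-\zeta_k).
\end{equation}

\begin{lemma}\label{lem:conc}
For every $\theta\in(0,1)$ there is a $C$ such that almost surely, for all large $t$ and all $k\ge0$,
\[
|N_k(t)-A_k(t)|\le\theta A_k(t)+Ct.
\]
The same holds with $N_k-N_{k+1}$ and $A_k-A_{k+1}$ in place of $N_k$ and $A_k$.
\end{lemma}

\begin{proof}
Let $I_v$ be $\F_v$-measurable indicators such that $N=\sum I_v$ and $A=\sum\E(I_v\mid\F_{v-1})$ are almost surely finite. Since $e^{\pm\theta}-1\le\pm\theta+\theta^2$, the usual exponential supermartingale and Fatou's lemma give $\E\exp(\pm\theta(N-A)-\theta^2A)\le1$. Thus
\begin{equation}\label{eq:exp}
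\pr\bigl(|N-A|\ge\theta A+x/\theta\bigr)\le2e^{-x}.
\end{equation}
For deterministic $s$ this applies to $N=N_k(s)$, with $A=A_k(s)$.

For an integer $n$, divide $[n,n+1]$ into $\lceil e^{2n}\rceil$ equal intervals $[s,s']$. For each of them and each $k\le e^{2n}+1$, apply \eqref{eq:exp} with $x=5n$ to the three counts
\[
N_k(s),\qquad N_k(s)-N_{k+1}(s),\qquad N_k(s')-N_k(s).
\]
By the Borel--Cantelli lemma, for large $n$ none of the exceptional events occurs. For $k\ge1$ the density of $\tau_k$ is at most $w(0)$. So for large $n$ we have $A_k(s')-A_k(s)\le w(0)e^{-2n}Z(n+1)\le1$, and hence $N_k(s')-N_k(s)\le Cn$. Also $N_0=A_0$. When we move from $s$ to $t\in[s,s']$, the left sides of the two claimed inequalities therefore change by at most $Cn$, while $A_k$ and $A_k-A_{k+1}$ decrease by at most $1$. This proves the lemma for $k\le k_0:=\lfloor e^{2n}\rfloor$.

By \eqref{eq:edges}, $N_{k_0}(t)=0$ for large $n$, which forces $A_{k_0}(t)\le Ct$. Monotonicity in $k$ now covers $k>k_0$.
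\end{proof}

\subsection{Lower bounds for $Z(t)$}

\begin{lemma}\label{lem:comp}
Let $x>0$, let $\kappa:[0,\infty)\to[0,\infty)$ be nonincreasing, and put
\[
g(y):=\exp\Bigl(-\int_0^y\kappa\Bigr),\qquad z(y):=xe^yg(y).
\]
Let $0<y_0<y_1<\dots$ be a finite or infinite sequence with steps $\delta_j:=y_{j+1}-y_j\le1$. For each step let $1\le T_j\le\delta_jz(y_j)$, and suppose that
\begin{equation}\label{eq:drift}
\kappa(y_j)\,\tE(\zeta;\,\zeta\le y_j,\,J\le T_j)\ge\tP(\zeta>y_j\text{ or }J>T_j)+4\delta_j.
\end{equation}
Then, outside an event of probability at most
\begin{equation}\label{eq:fail}
\sum_j\frac{2e^{-y_j}}{x\delta_j^2g(y_j)^2}\sum_{k\le T_j}kc_k,
\end{equation}
the following holds for all $s\ge0$ simultaneously: if $Z(s+y)\ge z(y)$ for all $y\in[0,y_0]$, then the same is true on every interval $[0,y_j]$.
\end{lemma}

\begin{proof}
Put $b_v:=\inf\{y\ge0:z(y)\ge v\}$. For $y\ge0$, the number of $v$ with $b_v\le y$ lies between $z(y)-1$ and $xe^y$. Consider the sum of independent variables
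\[
S_j:=\sum_{v\ge1}\#\{1\le k\le T_j:\ b_v+\tau_k^v\le y_j\}.
\]
On $\{\zeta\le y_j\}$ we have $g(y_j-\zeta)\ge g(y_j)(1+\kappa(y_j)\zeta)$. So \eqref{eq:tilt} and \eqref{eq:drift} give
\[
\E S_j\ge mxe^{y_j}\,\tE\bigl(g(y_j-\zeta);\,\zeta\le y_j,\,J\le T_j\bigr)-T_j\ge m(1+3\delta_j)z(y_j).
\]
The events counted in each summand are nested, so
\[
\operatorname{Var}S_j\le\sum_{1\le k\le T_j}(2k-1)\sum_v\pr(b_v+\tau_k\le y_j)\le2xe^{y_j}\sum_{k\le T_j}kc_k.
\]
By Chebyshev's inequality, outside an event of probability at most \eqref{eq:fail} we have $S_j\ge m(1+2\delta_j)z(y_j)$ for all $j$.

Assume this, and suppose that $Z(s+y)\ge z(y)$ on $[0,y_j]$. Then $\sigma_v\le s+b_v$ whenever $b_v\le y_j$. Hence all rings counted by $S_j$ occur by time $s+y_j$. By \eqref{eq:edges},
\[
Z(s+y_j)\ge(1+2\delta_j)z(y_j)\ge e^{\delta_j}z(y_j)\ge\max_{[y_j,y_{j+1}]}z.
\]
As $Z$ is nondecreasing, the lemma follows by induction.
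\end{proof}

As a first application, let $\kappa\equiv\eps\in(0,1/2)$. Choose $y_0,T\ge1$ with $\tP(\zeta>y_0\text{ or }J>T)\le\eps\gamma/2$, and take $T_j=T$, $\delta_j=\eps\gamma/8$ for all $j\ge0$. The lemma applies for large $x$, and \eqref{eq:fail} is at most $C/x$. So almost surely its conclusion holds whenever $x$ is a sufficiently large power of $2$. For large $s$, take the largest power of $2$ not exceeding $e^{-y_0}Z(s)$. This gives
\[
Z(t)\ge\tfrac12e^{-y_0}Z(s)e^{(1-\eps)(t-s)}\qquad(t\ge s).
\]
A bounded range of $s$ only affects the constant. Renaming $\eps$, we conclude that for every $\eps>0$, almost surely,
\begin{equation}\label{eq:crude}
\frac{\ell(s)}{\ell(t)}\le\Xi\Bigl(\frac{Z(t)}{Z(s)}\Bigr)^{\eps},\qquad
\frac{Z(s)}{Z(t)}\le\Xi e^{-(t-s)/2}\qquad(0\le s\le t).
\end{equation}

\section{Proof of Theorem \ref{thm:lln}}

\subsection{First step: Growth of the graph during the life of a node}

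Define
\[
\Theta_k^v:=\max_{0\le j\le k}(\tau_j^v-2a_j),\qquad
V_k^v:=e^{-\tau_k^v}(1+\tau_k^v)^{1/2}e^{\Theta_k^v/8}.
\]
In this step we prove that almost surely
\begin{equation}\label{eq:key}
\frac1{Z(\sigma_v+\tau_k^v)}\le\Xi\,\frac{V_k^v}{v}\qquad\text{for all }v,k\ge1.
\end{equation}
Assumption \eqref{eq:A} enters through the bound
\begin{equation}\label{eq:R}
R(y):=\tP(4a>y)=O\Bigl(\frac{\log y}{y}\Bigr),
\end{equation}
which follows by applying it to the first $k$ with $4a_k>y$.

\medskip\noindent\emph{A family of curves.}
For integers $i\ge0$ and $Y\ge1$, and for $y\ge1$, put
\[
\beta(y):=\tE(\zeta;\,\zeta\le y,\,J\le e^{i+y})\ge\gamma,\qquad
\pi(y):=\tP(\zeta>y\text{ or }J>e^{i+y}).
\]
Let $\kappa(y):=(\pi(y)+4/Y)/\beta(y)$ for $y\ge1$, and $\kappa(y):=\kappa(1)$ for $y<1$. This function is nonincreasing. We apply Lemma~\ref{lem:comp} to the grid of mesh $1/Y$ from $y_0=1$ to $Y$, with
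\[
T_j=e^{i+y_j},\qquad x=e^iY^6g(Y)^{-2}.
\]
Its hypotheses hold by construction. For any $y$ and $k\ge1$, the sum of $e^{-i-y}$ over those $i$ with $e^{i+y}\ge k$ is at most $2/k$. The grid has at most $Y^2$ steps. Hence the sum of \eqref{eq:fail} over all $i\ge0$ is at most $2Y^{-4}\cdot Y^2\cdot2m$, which is summable in $Y$.

Almost surely, therefore, there is an $i_0$ such that the conclusion of the lemma holds for all $i\ge i_0$ and all $Y$. Put $n=n(i,Y):=\lceil ex\rceil\le4x$. Since $z\le n$ on $[0,1]$, we may take $s=\sigma_n$, and we obtain
\begin{equation}\label{eq:curve}
\ell(\sigma_n+y)\ge\tfrac14g(Y)\,\ell(\sigma_n)\qquad(0\le y\le Y).
\end{equation}

\medskip\noindent\emph{Estimate of $g(Y)$.}
Let $f(y):=\tP(4a\le y,\,J>e^{i+y})$ and
\begin{equation}\label{eq:Lambda}
\Lambda:=\int_0^Yf=\sum_{j>e^i}\frac{c_j}{m}\bigl(\min(\log j-i,\,Y)-4a_j\bigr)_+.
\end{equation}
We claim that for every $\eps>0$ there is a $C$, independent of $i$ and $Y$, such that
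\begin{equation}\label{eq:g}
g(Y)^{-1}\le CY^{\eps}e^{2\Lambda/\gamma}.
\end{equation}
By \eqref{eq:max}, $\tP(\zeta_k>u)\le e^{-u/4}$ for $u\ge4a_k$. Thus $\pi(y)\le e^{-y/4}+R(y)+f(y)$. With $\mathcal Y:=\{y\in[1,Y]:f(y)\le R(y)\}$ this gives
\[
\int_0^Y\kappa\le C+\frac{2\Lambda}{\gamma}+2\int_{\mathcal Y}\frac R\beta.
\]
It remains to show that the last integral is $o(\log Y)$ as $Y\to\infty$, uniformly in $i$. If $\tE a<\infty$, it is bounded. So let $\tE a=\tE\zeta=\infty$. Then
\[
\beta(y)\ge\beta_0(y):=\tE(\zeta;\,\zeta\le y,\,J\le e^y)\uparrow\infty.
\]
Put
\[
Q(y):=\int_0^yR=4\tE(a;\,4a\le y)+yR(y).
\]
By \eqref{eq:R}, $Q(y)=O(\log^2y)$. For $y\in\mathcal Y$, using $\tE(\zeta\mid J)=a$ and \eqref{eq:R} again,
\begin{align*}
\beta(y)&\ge\tE(a;\,4a\le y)-\tE(\zeta;\,4a\le y,\,\zeta>y)-\tfrac14yf(y)\\
&\ge\tfrac14Q(y)-\tfrac12yR(y)-C\ \ge\ \tfrac14Q(y)-C_1\log(1+Y),
\end{align*}
where $C_1>0$ does not depend on $i$ or $Y$.

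On the part of $\mathcal Y$ where $Q(y)\ge8C_1\log(1+Y)$ we have $R/\beta\le8Q'/Q$. This part contributes $O(\log\log Y)$. Over the rest of $\mathcal Y$ the integral of $R$ is at most $8C_1\log(1+Y)$. So for any fixed $u\ge1$ the rest contributes at most
\[
\frac{Q(u)}{\gamma}+\frac{8C_1\log(1+Y)}{\beta_0(u)}.
\]
Since $\beta_0(u)$ can be made arbitrarily large, \eqref{eq:g} follows.

\medskip\noindent\emph{Choice of a curve for each ring.}
The variables $\xi_v:=\sum_{k\ge1}e^{-\tau_k^v}$ are i.i.d.\ with mean $m$, so $\sup_v\xi_v/v<\infty$ almost surely. Increase $i_0$ until
\[
\xi_v\le ve^{i_0}\ \text{ for all }v,\qquad\tP(J>e^{i_0})\le\gamma/32.
\]
Given $v,k\ge1$, take $i=i_0+\lceil\log v\rceil$ and $Y=\lceil\tau_k^v\rceil$. For every $j\ge1$ we have $je^{-\tau_j^v}\le\xi_v\le e^i$, that is, $\log j-i\le\tau_j^v$. Hence
\[
\min(\log j-i,\,Y)-4a_j\le\tau^v_{j\wedge k}+1-2a_{j\wedge k}\le\Theta_k^v+1.
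\]
By \eqref{eq:Lambda}, $\Lambda\le\gamma(\Theta_k^v+1)/32$.

Let $r=\sigma_v+\tau_k^v$ and $n=n(i,Y)$, so that $v\le n\le\Xi vY^6g(Y)^{-2}$. Use \eqref{eq:crude} from $\sigma_v$ to $\min(r,\sigma_n)$. If $\sigma_n<r$, then $r-\sigma_n\le Y$, and we use \eqref{eq:curve} from $\sigma_n$ to $r$. With $\eps=1/16$ in \eqref{eq:crude} and \eqref{eq:g}, we get
\[
\frac{\ell(\sigma_v)}{\ell(r)}\le\Xi\Bigl(\frac nv\Bigr)^{\eps}g(Y)^{-1}
\le\Xi Y^{6\eps}g(Y)^{-2}\le\Xi Y^{8\eps}e^{4\Lambda/\gamma}
\le\Xi(1+\tau_k^v)^{1/2}e^{\Theta_k^v/8}.
\]
The left side equals $ve^{\tau_k^v}/Z(r)$, so \eqref{eq:key} is proved.

\subsection{Second step: Nodes of large degree}

We now show that almost surely
\begin{equation}\label{eq:UI}
\lim_{K\to\infty}\limsup_{t\to\infty}\frac1{Z(t)}\sum_{k>K}N_k(t)=0.
\end{equation}
By \eqref{eq:tilt}, \eqref{eq:max} and the Cauchy--Schwarz inequality, $\E V_k^v\le Cc_k(1+a_k)^{1/2}$. This is summable in $k$ by \eqref{eq:R}. So the variables $V^v:=\sum_{k\ge1}V_k^v$ are i.i.d.\ and integrable, and
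\[
\eps_K:=\sum_{k>K}\E V_k^1\to0.
\]
Let $\nu_K$ be the measure that puts mass $1/Z(r)$ at each ring $r$ of rank greater than $K$. For $n\in\N$ let
\[
H_n:=\sum_{v:\,\sigma_v\in[n,n+1)}\frac1v,\qquad H_n^*:=\max_{j\le n}H_j.
\]

Fix $K$ and put $U_{v,n}:=\sum_{k>K}V_k^v\,\ind\{\sigma_v+\tau_k^v\in[n,n+1)\}$. By \eqref{eq:key},
\[
\nu_K[n,n+1)\le\Xi\sum_v\frac{U_{v,n}}v,\qquad\text{and}\qquad\sum_nU_{v,n}\le V^v.
\]
We truncate as in Kolmogorov's strong law. Let $U'_{v,n}:=U_{v,n}\ind\{V^v\le v\}$. Only finitely many $v$ have $V^v>v$, so $\sum_v(U_{v,n}-U'_{v,n})/v\to0$ as $n\to\infty$. By orthogonality of martingale differences, the sums
\[
\Delta_n:=\sum_v\frac{U'_{v,n}-\E(U'_{v,n}\mid\F_{v-1})}{v}
\]
satisfy
\[
\E\sum_n\Delta_n^2\le\sum_vv^{-2}\,\E\bigl((V^1)^2;\,V^1\le v\bigr)\le2\E V^1.
\]
Hence $\Delta_n\to0$ almost surely. Finally, the measure $\eta(\dd y):=\sum_{k>K}\E(V_k^1;\,\tau_k^1\in\dd y)$ has total mass $\eps_K$, and
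\[
\sum_v\frac{\E(U'_{v,n}\mid\F_{v-1})}{v}\le\int\eta(\dd y)\sum_{v:\,\sigma_v+y\in[n,n+1)}\frac1v\le2\eps_KH_n^*.
\]
We have shown that almost surely, for every $K$,
\begin{equation}\label{eq:nu}
\nu_K[n,n+1)\le\Xi\eps_KH_n^*+o(1)\qquad(n\to\infty),
\end{equation}
where $\Xi$ does not depend on $K$.

Next we bound $H_n^*$. Rings of rank at most $K$ occur at rate at most $\bar w_KZ(t-)$, where $\bar w_K:=\max_{j<K}w(j)$. The compensated sum of $1/Z(r-)$ over these rings is a martingale in $t$. Its quadratic variation is at most $m\sum_{v\ge1}v^{-2}$, so it converges. Therefore
\[
(\nu_0-\nu_K)[n,n+1)\le\bar w_K+o(1).
\]
Each node $v\ge2$ is born at a ring $r$ with $Z(r)=v$, so $H_n\le\nu_0[n,n+1)$ for $n\ge1$. Choosing $K$ with $\Xi\eps_K\le1/2$ in \eqref{eq:nu} gives $H_n\le H_n^*/2+O(1)$. Thus $H_n^*$ is bounded.

Now \eqref{eq:nu} gives $\limsup_n\nu_K[n,n+1)\le\Xi\eps_K$ for all $K$. By \eqref{eq:crude},
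\[
\frac1{Z(t)}\sum_{k>K}N_k(t)=\int_{[0,t]}\frac{Z(r)}{Z(t)}\,\nu_K(\dd r)\le\Xi\int_{[0,t]}e^{-(t-r)/2}\,\nu_K(\dd r),
\]
and \eqref{eq:UI} follows.

\subsection{Third step: End of proof}

We use the following case of the theorem of Lau and Rao \cite{LR}. \emph{Let $\mu$ be a probability measure with a positive density on $(0,\infty)$. If $\psi\ge0$ is locally integrable on $[0,\infty)$ and $\psi(x)=\int\psi(x+y)\mu(\dd y)$ for almost every $x\ge0$, then $\psi$ is almost everywhere constant.}

Fix a realization for which the preceding estimates hold. Since $A_k\le Z$ and $Z$ grows exponentially, Lemma~\ref{lem:conc} gives $N_k(t)-A_k(t)=o(Z(t))$. Let $t_n\to\infty$. By Helly's theorem, along a subsequence,
\[
Z(t_n-x)/Z(t_n)\to\phi(x)\qquad\text{for every }x\ge0,
\]
where $\phi$ is nonincreasing and $\phi(0)=1$. By \eqref{eq:Ak} and dominated convergence,
\[
N_k(t_n-x)/Z(t_n)\to\int\phi(x+y)\,\dd F_k(y).
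\]
Thanks to \eqref{eq:UI} we may sum over $k$ in \eqref{eq:edges}. This gives
\[
m\phi(x)=\sum_{k\ge1}\int\phi(x+y)\,\dd F_k(y)\qquad(x\ge0).
\]
By \eqref{eq:tilt}, the function $\psi(x):=e^x\phi(x)$ satisfies $\psi(x)=\tE\psi(x+\zeta)$ for every $x\ge0$. The variable $\zeta$ has a positive density, so $\psi$ is almost everywhere constant. The equation itself then shows that $\psi$ is constant everywhere, and hence equal to $\psi(0)=1$. Since $(t_n)$ was arbitrary,
\begin{equation}\label{eq:ratio}
Z(t-x)/Z(t)\to e^{-x}\qquad(t\to\infty)
\end{equation}
for all $x\ge0$. It follows that $N_k(t)/Z(t)\to\int e^{-y}\dd F_k(y)=c_k$.

Taking $t=\sigma_n$ gives $D_k(n)/n\to c_k$. As $\sum_{k\ge1}D_k(n)/n\to m=\sum_{k\ge1}c_k$, Scheff\'e's lemma completes the proof. \qed

\section{Proof of Theorem \ref{thm:unif}}

\subsection{First step: Convergence of $\ell(t)$}

The assumption $\sum c_k\log k<\infty$ says that $\tE\log J<\infty$. It implies \eqref{eq:B}, so \eqref{eq:ratio} holds. It also implies $\sum c_k\log(1/c_k)<\infty$, as one sees by treating the terms with $c_k<k^{-2}$ separately. Since $a_k\le\log(1/c_k)$, we get $\tE\zeta<\infty$. So the decreasing function
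\[
\kappa_0(y):=\gamma^{-1}\bigl(\tP(\zeta>y\text{ or }J>e^{y/2})+4y^{-2}\bigr)
\]
is integrable on $[1,\infty)$.

Given $\eps>0$, choose $y_0\ge1$ so large that $\kappa(y):=\kappa_0(\max(y,y_0))$ has $\int_0^\infty\kappa\le\eps$. For large $x$, Lemma~\ref{lem:comp} applies with $\delta_j=y_j^{-2}$ and $T_j=e^{y_j/2}$. Since $y_j^3\ge3j$, the bound \eqref{eq:fail} is at most $Cx^{-1}\sum_jy_j^4e^{-y_j/2}\le C/x$. So almost surely the conclusion of the lemma holds for $x=e^{\eps i}$ and all large integers $i$.

By \eqref{eq:ratio} and monotonicity, for large $s$ we have $Z(s+y)\ge e^{y-\eps}Z(s)$ on $[0,y_0]$. Choosing $x$ between $e^{-2\eps}Z(s)$ and $e^{-\eps}Z(s)$, we find that $\ell(t)\ge e^{-3\eps}\ell(s)$ for all $t\ge s$. Since $\eps$ is arbitrary, $\ell(t)$ converges almost surely to some $W\in(0,\infty]$. Multiplying \eqref{eq:laplace} by $\eps$ and letting $\eps\to0$, Fatou's lemma gives $\E W\le1/\tE\zeta$. So $W$ is finite and $\ell$ is bounded.

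By Markov's inequality, $\tP(t-\zeta_k<u)\le e^u/(c_ke^t)$. Hence \eqref{eq:Ak} shows that almost surely
\begin{equation}\label{eq:unif}
\frac{A_k(t)}{c_ke^t}\to W\qquad\text{as }c_ke^t\to\infty,\text{ uniformly in }k.
\end{equation}
Note also that $ne^{-\sigma_n}=\ell(\sigma_n)\to W$.

\subsection{Second step: Parts (a) and (b)}

Fix $B>0$ and $\eps\in(0,1)$. Divide $\N$ into classes according to the value of $\lfloor\eps^{-1}\log(1/c_k)\rfloor$. Let $\mathcal K$ consist of the smallest and the largest element of each class. For $u\ge1$, let $E(t,u)$ be the event that
\[
|N_k(t)-A_k(t)|\ge\eps A_k(t)+\eps c_ke^t\quad\text{for some }k\in\mathcal K\text{ with }c_ke^t\ge u.
\]
By \eqref{eq:exp}, each such $k$ contributes probability at most $2\exp(-\eps^2c_ke^t)$. The values $c_ke^t$ change geometrically from class to class, so
\begin{equation}\label{eq:Etu}
\pr(E(t,u))\le Ce^{-\eps^2u},
\end{equation}
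with $C$ depending only on $\eps$. Let $E_n$ be the union of the events $E(t,e^{-B-2}h_n)$ over $t\in\eps\N$ with $|t-\log n|\le B+1$. Then $\pr(E_n)\to0$.

Suppose that $|\log W|<B$. For large $n$, the two points $t^-\le\sigma_n<t^+$ of $\eps\N$ next to $\sigma_n$ are within $B+1$ of $\log n$. Let $nc_k\ge h_n$, and let $k^-\le k\le k^+$ be the ends of the class of $k$. Then $c_{k^+}e^{t^-}\ge e^{-B-2}h_n$ and
\[
N_{k^+}(t^-)\le D_k(n)\le N_{k^-}(t^+).
\]
Outside $E_n$, \eqref{eq:unif} now gives, uniformly in these $k$,
\[
e^{-2\eps}(1-\eps-\eps e^B)-o(1)\le\frac{D_k(n)}{nc_k}\le e^{2\eps}(1+\eps+\eps e^B)+o(1).
\]
Taking $B$ large and then $\eps$ small proves convergence in probability.

By \eqref{eq:Etu}, almost surely $E(t,2\eps^{-2}\log t)$ occurs for only finitely many $t\in\eps\N$. If $h_n/\log\log n\to\infty$, then only finitely many $E_n$ occur, and the convergence is almost sure. This proves (a).

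For (b), put $\bar A_k:=A_k-A_{k+1}$ and $\ell_0(t):=e^{-t}\bar A_0(t)/p_0$. This function is bounded, and it tends to $W$ by \eqref{eq:unif}. The density of $\tau_{k+1}$ is $w(k)(F_k-F_{k+1})$. It is also the convolution of $w(0)(F_0-F_1)$ with the law of $\tau_{k+1}-\tau_1$. So $w(k)\bar A_k$ is the convolution of $w(0)\bar A_0$ with this law. Tilting as in \eqref{eq:tilt} and using $w(k)p_k=c_{k+1}$, we obtain
\[
\bar A_k(t)=p_ke^t\,\tE\ell_0(t-\zeta_{k+1}+\zeta_1).
\]
As $\tE(\zeta_{k+1}-\zeta_k)\le1$, the argument for \eqref{eq:unif} shows that $\bar A_k(t)/(p_ke^t)\to W$ as $c_ke^t\to\infty$, uniformly in $k$. Since $c_k\ge p_k$, it follows that $\bar A_k(\sigma_n)/(np_k)\to1$ uniformly over $np_k\ge h_n$. Now apply Lemma~\ref{lem:conc} at $t=\sigma_n=O(\log n)=o(h_n)$, and let $\theta\to0$.

\subsection{Third step: The converse}

Let $\sum w(k)^{-2}<\infty$ and $\sum c_k\log k=\infty$, and put $L_k:=\log(1/c_k)$. Then
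\[
a_k\le L_k\le\E\tau_k\le a_k+C,\qquad\operatorname{Var}\tau_k\le C,\qquad L_{k+1}-L_k\le C.
\]
Since $L_k\ge\log(k/m)$, we have $\tE\zeta=\infty$. So the right side of \eqref{eq:laplace} is $o(1/\eps)$, and $\E\ell(t_i)\to0$ for some $t_i\to\infty$. Choose $k_i$ such that $t_i-L_{k_i}\to\infty$, but so slowly that $c_{k_i}\E Z(t_i)\to0$.

The family $\tau_k-L_k$ is tight. Hence every fixed node has degree at least $k_i$ at time $t_i$ with probability tending to one. So there are $u_i\to\infty$ with $\pr(N_{k_i}(t_i)\ge3u_i)\to1$. Put $n_i:=\lceil u_i/c_{k_i}\rceil$. By Markov's inequality $\pr(Z(t_i)<n_i)\to1$. Therefore, with probability tending to one,
\[
D_{k_i}(n_i)\ge N_{k_i}(t_i)\ge3u_i\ge2n_ic_{k_i}.
\]
Since $n_ic_{k_i}\to\infty$, the conclusion of (a) fails when $h_n$ grows slowly enough. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We no longer assume $\lambda^*=1$. Our $w$ is a step function with rare and very high jumps. Irregular weights have also given counterexamples concerning explosion and persistence \cite{GI,Iyer2}. The point here is to keep a root of \eqref{eq:root} while controlling the tail.

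For $k\ge3$ put $\varphi(k):=\omega(\log k)\log\log k/\log k$. By \eqref{eq:tails}, both tail bounds in the theorem follow from $\sum_{j>k}c_j=O(\varphi(k))$. Since $\omega$ tends to infinity,
\begin{equation}\label{eq:phi}
\frac{\log\log x}{\log x}=o\Bigl(\min_{3\le k\le x}\varphi(k)\Bigr)\qquad(x\to\infty).
\end{equation}

\subsection{First step: Construction of $w$}

We define nondecreasing functions $w_i$, equal to a constant $M_i$ on $[K_i,\infty)$, starting from $w_0\equiv1$ and $K_0=0$. For an eventually constant weight function, $\hat\varrho$ is smooth on $(0,\infty)$, has negative derivative, and takes all positive values. So \eqref{eq:root} has a root $\lambda_i$ for $w_i$, with $\lambda_0=1/m$. The sequence $c^{(i)}_k:=c_k(w_i,\lambda_i)$ is eventually geometric, so Theorems~\ref{thm:lln} and~\ref{thm:unif} apply to $w_i$.

Given $w_i$, choose $n_i>i$ such that, for the weight $w_i$,
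\begin{equation}\label{eq:ni}
\pr\bigl(|D_1(n_i)/n_i-c_1^{(i)}|>2^{-i}\bigr)\le2^{-i}.
\end{equation}
For a large integer $K>\max(K_i,mn_i)$ put
\[
n:=\lceil K/c_K^{(i)}\rceil,\qquad M:=K^2n.
\]
Let $w'$ be equal to $w_i$ on $[0,K)$ and to $M$ on $[K,\infty)$. For large $K$ we have $M>M_i$, and the root $\lambda'$ for $w'$ exceeds $\lambda_i$. In the next estimates $i$ is fixed and $K\to\infty$. Note that $\log n$ and $\log M$ are of order $K$.

Let $x:=6(\lambda_i+M_i)(\log K)/K$. Since $w_i\le M_i$,
\[
c_K(w_i,\lambda_i+x)\le c_K^{(i)}\Bigl(1+\frac{6\log K}{K}\Bigr)^{-K}\le c_K^{(i)}K^{-5}.
\]
Also $Mc_K^{(i)}\le2K^3$. Hence, for large $K$,
\begin{align*}
\hat\varrho(w',\lambda_i+x)&\le\hat\varrho(w_i,\lambda_i+x)+\frac M{\lambda_i}c_K(w_i,\lambda_i+x)\\
&\le m-x/C+CK^{-2}<m.
\end{align*}
Thus $\lambda'\le\lambda_i+x$. The mass of the new tail is therefore
\[
\eps:=\sum_{j>K}c_j(w',\lambda')=m-\hat\varrho(w_i,\lambda')+\sum_{j>K}c_j(w_i,\lambda')=O\Bigl(\frac{\log K}K\Bigr).
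\]
Consider
\[
r(k):=\sum_{j>\max(k,K)}c_j(w',\lambda')=\eps\,(1+\lambda'/M)^{-(k-K)_+}.
\]
By \eqref{eq:phi}, $\eps/\varphi(k)\to0$ uniformly for $3\le k\le M^2$. For $k>M^2$ we use $\lambda'\ge1/m$ to get $r(k)\le\eps e^{-\sqrt k/(4m)}\le C\eps\varphi(k)$. So for large $K$,
\begin{equation}\label{eq:small}
\lambda'-\lambda_i\le2^{-i},\qquad\eps\le2^{-i},\qquad r(k)\le2^{-i}\varphi(k)\quad(k\ge3).
\end{equation}
Moreover $nc_K^{(i)}\ge K$. By Theorem~\ref{thm:unif}(a) with $h_n=\sqrt{\log n}$, for the weight $w_i$ and large $K$,
\begin{equation}\label{eq:hit}
\pr(D_K(n)\ge1)\ge1-2^{-i}.
\end{equation}
Fix such a $K$, and set $K_{i+1}:=K$, $M_{i+1}:=M$, $w_{i+1}:=w'$ and $n_i':=Kn$. Finally let $w:=\lim w_i$ and $\lambda^*:=\lim\lambda_i<\infty$.

\subsection{Second step: The root and the tail}

For $k\ge1$ put $\bar c_k:=\sum_{i\ge0}c_k^{(i)}\ind\{k>K_i\}$. If $l\ge i$ and $k\le K_{i+1}$, then $c_k^{(l)}\le c_k^{(i)}$, because the weights involved agree and $\lambda_l\ge\lambda_i$. Hence $c_k^{(l)}\le\bar c_k$ for all $l$ and $k$. By \eqref{eq:small}, $\sum\bar c_k\le m+2$. Since $c_k^{(l)}\to c_k:=c_k(w,\lambda^*)$, dominated convergence gives $\sum_{k\ge1}c_k=m$. So $\lambda^*$ solves \eqref{eq:root}. Using \eqref{eq:small} once more,
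\[
\sum_{j>k}c_j\le\sum_{j>k}\bar c_j\le m(1+1/m)^{-k}+2\varphi(k)=O(\varphi(k)).
\]

\subsection{Third step: End of proof}

The processes with weights $w$ and $w_i$ can be coupled to agree up to the moment when some node reaches degree $K_{i+1}$. The graph $G_{n_i}$ has fewer than $K_{i+1}$ edges. So \eqref{eq:ni} holds for $w$, and $D_1(n_i)/n_i\to c_1$ in probability.

Let $K$, $n$ and $M$ be the numbers chosen at stage $i$. By the same coupling, \eqref{eq:hit} holds for $w$. On the event $D_K(n)\ge1$, the total weight is at least $M=K^2n$ from $G_n$ onwards. Until the graph has $n_i'=Kn$ nodes, the nodes of degree $0$ have total weight at most $Kn$. So each of the at most $mKn$ edges added in this period hits a node of degree $0$ with conditional probability at most $1/K$. Therefore
\[
\E\bigl(D_1(n_i');\,D_K(n)\ge1\bigr)\le n+mn=\frac{m+1}{K_{i+1}}\,n_i',
\]
and $D_1(n_i')/n_i'\to0$ in probability. \qed

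\end{document}
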